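\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{setspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\RUCB}{\mathrm{RUCB}}

\begin{document}

\onehalfspace
\setlist{noitemsep}

\title[Generic random walks on topological groups]{Amenability and generic random walks on\\ topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Schneider and Thom: a second-countable topological group is amenable precisely when it carries a fully supported, regular Borel probability measure whose convolution powers UEB-converge to invariance, or, equivalently, one whose Poisson boundary is trivial. The recursive construction of Kaimanovich and Vershik is replaced by one estimate for a mixture of two measures and an application of Baire's theorem.
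\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Furstenberg~\cite{Furstenberg} conjectured that amenability can be detected by a single random walk: \emph{every amenable group should carry a fully supported probability measure with trivial Poisson boundary}. This was proved by Kaimanovich--Vershik~\cite{KV} and Rosenblatt~\cite{Rosenblatt}, whose results cover countable discrete and $\sigma$-compact locally compact groups; Willis~\cite{Willis} later gave an approach through ideals in group algebras. Schneider and Thom~\cite[Section~4]{ST20} dispensed with local compactness. They showed that a second-countable topological group is amenable exactly when the convolution powers of some fully supported, regular Borel probability measure are asymptotically invariant in the UEB topology, and they deduced Furstenberg's conjecture for such groups. The aim of this note is a simpler proof of both results (Theorem~\ref{theorem:main} and Corollary~\ref{corollary:main}).

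The proof in~\cite{ST20} adapts the construction from~\cite[Theorem~4.3]{KV}. The measure is an infinite convex combination of almost invariant measures, chosen recursively to fit a sequence of times and the supports of their predecessors, and its powers are estimated by an expansion over multi-indices. The same idea underlies the work of Chu--Li~\cite{ChuLi} on semigroupoids and the streamlined argument of B\"uhler--Kaimanovich~\cite{BK} for measured groupoids.

We make no such construction. For a given group element, the requirement that \emph{some} power of a measure be almost invariant under it is open in total variation. It is also dense, since mixing an arbitrary discrete probability measure with a little of \emph{one} almost invariant measure fulfils it (Lemma~\ref{lemma:open.dense}). Baire's theorem then meets countably many of these requirements at once and supplies full support as well. In particular, no infinite mixture has to be analysed and no supports have to be tracked. In the converse direction, dominated convergence takes the place of the results on topological centres, the introverted sets and the fixed-point theorem used in~\cite{ST20}. Besides elementary integration theory, we rely only on the theorems of Birkhoff--Kakutani, Hahn--Banach, Baire and Banach--Alaoglu.

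Several ingredients have earlier sources. The insight that one step with an almost invariant law makes a random walk forget its starting point is that of~\cite{KV}. The almost invariant measures come from Day's convexity argument~\cite{Day}, which was carried over to topological groups in~\cite[Theorem~3.2]{ST18}; we prove the version needed here in full. For second-countable amenable locally compact groups, genericity of the measures with asymptotically invariant powers is a result of Bartoszek~\cite{Bartoszek}, whose proof we have not been able to consult. For countable groups, open sets like ours appear in the work of Alpeev~\cite[Sections~4 and~5]{Alpeev}, who establishes their density by a recursive construction of Kaimanovich--Vershik type and a stopping-time decomposition. Our point is that category can be used instead of that construction, and that it works without local compactness.

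There are three further sections. Section~\ref{section:lipschitz} sets up notation and proves two preparatory lemmas, Section~\ref{section:powers} contains the category argument, and Section~\ref{section:harmonic} deals with the Poisson boundary.

\section{Lipschitz functions and amenability}\label{section:lipschitz}

Our terminology agrees with~\cite{ST20}. Throughout, $G$ is a second-countable Hausdorff topological group with neutral element $e$, and $S$ is a countable dense subset of $G$. By the Birkhoff--Kakutani theorem~\cite{Birkhoff,Kakutani}, the topology of $G$ is generated by a metric $d$ with $d(xg,yg) = d(x,y)$ for all $g,x,y \in G$. We fix such a metric.

Since $d(x,y) = d(xy^{-1},e)$, the space $\RUCB(G)$ of bounded right-uniformly continuous functions $G \to \mathbb{C}$ consists of the bounded functions that are uniformly continuous for $d$. Likewise, a subset of $\RUCB(G)$ is \emph{UEB} if it is uniformly bounded and uniformly equicontinuous for $d$. A \emph{mean} is a positive linear functional $m$ on $\RUCB(G)$ with $m(\mathbf{1}) = 1$. The means form a weak-${}^{\ast}$ compact set. Writing $\lambda_{g}(x) \defeq gx$, we call $m$ \emph{invariant} if $m(f \circ \lambda_{g}) = m(f)$ for all $f \in \RUCB(G)$ and $g \in G$, and we call $G$ \emph{amenable} if an invariant mean exists.

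We write $\mu(f)$ for $\int f \, d\mu$, so that Borel probability measures give rise to means. Convolution is denoted by juxtaposition; thus $(\mu\nu)(f) = \iint f(xy) \, d\mu(x) \, d\nu(y)$. A Borel probability measure is \emph{regular} if it is inner regular with respect to compact sets, and \emph{fully supported} if it is positive on every non-empty open set.

\begin{definition}[\cite{ST20}] A sequence $(\mu_{n})$ of Borel probability measures on $G$ \emph{UEB-converges to invariance} if, for each $g \in G$ and each UEB set $H$, \begin{displaymath}
	\sup\nolimits_{f \in H} \lvert \mu_{n}(f \circ \lambda_{g}) - \mu_{n}(f) \rvert \, \longrightarrow \, 0 \qquad (n \to \infty) .
\end{displaymath} \end{definition}

Let $\ell^{1}(G)$ be the real Banach algebra of countably supported finite signed measures on $G$, with convolution, the total variation norm $\Vert \cdot \Vert_{1}$, and the Dirac measure $\delta_{e}$ as its unit. The probability measures in $\ell^{1}(G)$ form a closed convex subsemigroup $\mathrm{P}(G)$. All of them are regular, being inner regular even with respect to finite sets. Let $L$ be the set of all $1$-Lipschitz functions $(G,d) \to [-1,1]$, and consider the seminorm \begin{displaymath}
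	p(\xi) \, \defeq \, \sup\nolimits_{f \in L} \lvert \xi(f) \rvert \qquad \left( \xi \in \ell^{1}(G) \right) .
\end{displaymath} For all $\xi, \eta \in \ell^{1}(G)$ and $x,y \in G$, \begin{equation}\label{eq:p}
	p(\xi) \, \leq \, \Vert \xi \Vert_{1} , \qquad p(\delta_{x} - \delta_{y}) \, \leq \, d(x,y) , \qquad p(\xi\eta) \, \leq \, p(\xi) \Vert \eta \Vert_{1} .
\end{equation} The first two inequalities are immediate. The third holds because, by right-invariance of $d$, the function $x \mapsto f(xy)$ lies in $L$ whenever $f \in L$ and $y \in G$.

Amenability enters through the following form of Day's argument.

\begin{lem}[cf.~\cite{Day} and {\cite[Theorem~3.2]{ST18}}]\label{lemma:day} Let $G$ be amenable. If $\xi_{1},\ldots,\xi_{n} \in \ell^{1}(G)$ satisfy $\xi_{1}(G) = \ldots = \xi_{n}(G) = 0$, then \begin{displaymath}
	\inf\nolimits_{\alpha \in \mathrm{P}(G)} \sum\nolimits_{j=1}^{n} p(\xi_{j}\alpha) \, = \, 0 .
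\end{displaymath} \end{lem}

\begin{proof} Suppose that the infimum is $c > 0$. In $\ell^{1}(G)^{n}$ with the seminorm $(\eta_{j})_{j} \mapsto \sum_{j} p(\eta_{j})$, the convex set $\{ (\xi_{j}\alpha)_{j} \mid \alpha \in \mathrm{P}(G) \}$ then misses the open ball of radius $c$ about $0$. Separating the two by the Hahn--Banach theorem, we obtain linear functionals $\phi_{1},\ldots,\phi_{n}$ on $\ell^{1}(G)$ such that $\lvert \phi_{j} \rvert \leq p$ and $\sum_{j} \phi_{j}(\xi_{j}\alpha) \geq c$ for all $\alpha \in \mathrm{P}(G)$. By~\eqref{eq:p}, each $\phi_{j}$ is $\Vert \cdot \Vert_{1}$-continuous and the function $f_{j}(x) \defeq \phi_{j}(\delta_{x})$ lies in $L \subseteq \RUCB(G)$. Taking $\alpha = \delta_{x}$ gives \begin{displaymath}
	c \, \leq \, \sum\nolimits_{j=1}^{n} \sum\nolimits_{g \in G} \xi_{j}(\{ g \}) f_{j}(gx) \qquad (x \in G) .
\end{displaymath} The series converge uniformly in $x$, so an invariant mean $m$ may be applied term by term. This yields $c \leq \sum_{j} \xi_{j}(G) m(f_{j}) = 0$, a contradiction. \end{proof}

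The usual approximation by Lipschitz functions reduces UEB-convergence to invariance to countably many conditions.

\begin{lem}[cf.~{\cite[Section~2]{ST20}}]\label{lemma:ueb} A sequence $(\mu_{n})$ in $\mathrm{P}(G)$ UEB-converges to invariance provided that $p((\delta_{s} - \delta_{e})\mu_{n}) \to 0$ for every $s \in S$. \end{lem}

\begin{proof} Let $g \in G$ and $\xi_{n} \defeq (\delta_{g} - \delta_{e})\mu_{n}$. By~\eqref{eq:p}, we have $p(\xi_{n}) \leq d(g,s) + p((\delta_{s} - \delta_{e})\mu_{n})$ for all $s \in S$, and hence $p(\xi_{n}) \to 0$.

Let $H$ be a UEB set and $\epsilon > 0$. After passing to real and imaginary parts and rescaling, we may assume that $H \subseteq [-1,1]^{G}$. Choose $k \geq 1$ such that $d(x,y) \leq 2/k$ implies $\lvert f(x) - f(y) \rvert \leq \epsilon$ for all $f \in H$. Then every $f \in H$ satisfies $f(x) - \epsilon \leq f(y) + kd(x,y)$ for all $x,y \in G$. Therefore the $k$-Lipschitz function \begin{displaymath}
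	\tilde{f} \colon \, G \, \longrightarrow \, [-1,1] , \quad x \, \longmapsto \, \inf\nolimits_{y \in G} \bigl( f(y) + kd(x,y) \bigr)
\end{displaymath} satisfies $f - \epsilon \leq \tilde{f} \leq f$. As $\tilde{f}/k \in L$ and $\Vert \xi_{n} \Vert_{1} \leq 2$, we get $\sup_{f \in H} \lvert \xi_{n}(f) \rvert \leq k p(\xi_{n}) + 2\epsilon \leq 3\epsilon$ for all large $n$. \end{proof}

\section{Convolution powers and Baire category}\label{section:powers}

We regard $\mathrm{P}(G)$ as a complete metric space with respect to $\Vert \cdot \Vert_{1}$. The next lemma is our substitute for the recursive construction.

\begin{lem}\label{lemma:open.dense} Let $G$ be amenable. For all $s \in G$ and $\epsilon > 0$, the set \begin{displaymath}
	U_{s,\epsilon} \, \defeq \, \{ \mu \in \mathrm{P}(G) \mid \exists n \geq 1 \colon \, p((\delta_{s} - \delta_{e})\mu^{n}) < \epsilon \}
\end{displaymath} is open and dense in $\mathrm{P}(G)$. \end{lem}

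\begin{proof} Put $\xi \defeq \delta_{s} - \delta_{e}$. Each map $\mu \mapsto p(\xi\mu^{n})$ is continuous, so $U_{s,\epsilon}$ is open.

Let $\nu \in \mathrm{P}(G)$ and $t \in (0,1)$, and put $\beta \defeq (1-t)\nu$. As $\Vert \beta \Vert_{1} < 1$, there is $n \geq 1$ with $\Vert \xi\beta^{n} \Vert_{1} < \epsilon/2$. As $(\xi\beta^{j})(G) = 0$ for all $j$, Lemma~\ref{lemma:day} provides $\alpha \in \mathrm{P}(G)$ with $\sum_{j=0}^{n-1} p(\xi\beta^{j}\alpha) < \epsilon/2$. The measure $\mu \defeq \beta + t\alpha \in \mathrm{P}(G)$ is within distance $2t$ of $\nu$. By the telescoping identity \begin{displaymath}
	\mu^{n} \, = \, \beta^{n} + \sum\nolimits_{j=0}^{n-1} \beta^{j} (\mu - \beta) \mu^{n-1-j}
\end{displaymath} and~\eqref{eq:p}, \begin{displaymath}
	p(\xi\mu^{n}) \, \leq \, \Vert \xi\beta^{n} \Vert_{1} + t \sum\nolimits_{j=0}^{n-1} p(\xi\beta^{j}\alpha) \, < \, \epsilon .
\end{displaymath} Thus $\mu \in U_{s,\epsilon}$, which proves density. \end{proof}

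\begin{thm}[Schneider--Thom~\cite{ST20}]\label{theorem:main} For a second-countable topological group $G$, the following are equivalent. \begin{enumerate}
	\item[$(1)$] $G$ is amenable.
	\item[$(2)$] The convolution powers of some fully supported, regular Borel probability measure on $G$ UEB-converge to invariance.
	\item[$(3)$] The convolution powers of some Borel probability measure on $G$ UEB-converge to invariance.
\end{enumerate} \end{thm}

\begin{proof} (2)$\Longrightarrow$(3) is clear.

(3)$\Longrightarrow$(1). Any weak-${}^{\ast}$ cluster point of the sequence of powers is an invariant mean.

(1)$\Longrightarrow$(2). For each $s \in S$, the set $V_{s} \defeq \{ \mu \in \mathrm{P}(G) \mid \mu(\{ s \}) > 0 \}$ is open, and mixing with $\delta_{s}$ shows that it is dense. By Lemma~\ref{lemma:open.dense} and Baire's theorem, there exists \begin{displaymath}
	\mu \, \in \, \bigcap\nolimits_{s \in S} \bigcap\nolimits_{k=1}^{\infty} \left( V_{s} \cap U_{s,1/k} \right) .
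\end{displaymath} This measure is regular, and it is fully supported because it charges every point of $S$. For $s \in S$, the sequence $p((\delta_{s} - \delta_{e})\mu^{n})$ has infimum $0$ and is non-increasing by~\eqref{eq:p}, so it tends to $0$. Now apply Lemma~\ref{lemma:ueb}. \end{proof}

\begin{remark} For amenable $G$, the proof shows that the measures witnessing~(2) are comeagre in $\mathrm{P}(G)$. The same holds within the closed convex set of symmetric members of $\mathrm{P}(G)$. To see this, mix with $\tfrac{1}{2}(\delta_{s} + \delta_{s^{-1}})$ instead of $\delta_{s}$, and in Lemma~\ref{lemma:open.dense} replace $\alpha$ by the symmetric measure $\alpha\check{\alpha}$, where $\check{\alpha}(B) \defeq \alpha(B^{-1})$. By~\eqref{eq:p}, this does not increase any $p(\xi\beta^{j}\alpha)$. The same symmetrization is used in~\cite[Section~5]{Alpeev}. \end{remark}

\section{Harmonic functions and Furstenberg's conjecture}\label{section:harmonic}

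Given a Borel probability measure $\mu$ on $G$, a function $h \in \RUCB(G)$ is \emph{$\mu$-harmonic} if \begin{displaymath}
	h(g) \, = \, \int h(gx) \, d\mu(x) \qquad (g \in G) .
\end{displaymath} The \emph{Poisson boundary} $\Pi_{\mu}(G)$ is defined in~\cite[Section~4]{ST20} as the Gel'fand spectrum of a commutative unital $C^{\ast}$-algebra whose underlying vector space consists of the $\mu$-harmonic functions. To say that $\Pi_{\mu}(G)$ is \emph{trivial}, i.e., a single point, is therefore to say that all $\mu$-harmonic functions are constant. Nothing else about the boundary is needed.

\begin{cor}[Schneider--Thom~\cite{ST20}]\label{corollary:main} For a second-countable topological group $G$, the following are equivalent. \begin{enumerate}
	\item[$(1)$] $G$ is amenable.
	\item[$(2)$] $\Pi_{\mu}(G)$ is trivial for some fully supported, regular Borel probability measure $\mu$ on $G$.
	\item[$(3)$] $\Pi_{\mu}(G)$ is trivial for some Borel probability measure $\mu$ on $G$.
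\end{enumerate} \end{cor}

\begin{proof} (2)$\Longrightarrow$(3) is clear.

(3)$\Longrightarrow$(1). We use the classical averaging argument (cf.~\cite[Section~6]{ChuLi}). Let the mean $m$ be a weak-${}^{\ast}$ cluster point of the sequence $\nu_{n} \defeq \tfrac{1}{n}(\mu + \ldots + \mu^{n})$. Given $f \in \RUCB(G)$, put \begin{displaymath}
	h_{n}(g) \, \defeq \, \nu_{n}(f \circ \lambda_{g}) , \qquad h(g) \, \defeq \, m(f \circ \lambda_{g}) \qquad (g \in G) .
\end{displaymath} Each of these functions is bounded by $\Vert f \Vert_{\infty}$, and its values at $g$ and $g'$ differ by at most $\sup_{x \in G} \lvert f(gx) - f(g'x) \rvert$. Since $d(gx,g'x) = d(g,g')$, they form a UEB set. Moreover, $h\vert_{S}$ is a cluster point of $(h_{n}\vert_{S})$ in the metrizable space $\mathbb{C}^{S}$. So a subsequence of $(h_{n})$ converges to $h$ at every point of $S$ and hence, by equicontinuity, at every point of $G$. For every $g \in G$, Fubini's theorem gives \begin{displaymath}
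	\int h_{n}(gx) \, d\mu(x) - h_{n}(g) \, = \, \tfrac{1}{n} \left( \mu^{n+1} - \mu \right)\! (f \circ \lambda_{g}) \, \longrightarrow \, 0 \qquad (n \to \infty) .
\end{displaymath} By dominated convergence along the subsequence, $h$ is $\mu$-harmonic, and thus constant. That is, $m(f \circ \lambda_{g}) = m(f)$ for all $g \in G$. As $f$ was arbitrary, $m$ is invariant.

(1)$\Longrightarrow$(2). Take $\mu$ as in Theorem~\ref{theorem:main}(2). If $h$ is $\mu$-harmonic, then it is $\mu^{n}$-harmonic for all $n \geq 1$, so that, for every $g \in G$, \begin{displaymath}
	h(g) - h(e) \, = \, \mu^{n}(h \circ \lambda_{g}) - \mu^{n}(h) \, \longrightarrow \, 0 \qquad (n \to \infty) .
\end{displaymath} Hence $h$ is constant. \end{proof}

\end{document}
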